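# Calderón–Zygmund estimates for layered $A_2$-degenerate elliptic systems and the exact class of weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove weighted $W^{1,p}$ estimates in Reifenberg flat domains for quasilinear elliptic systems that degenerate like a weight $\mu\in A_2$. In each ball, the degeneracy may be an arbitrary $A_2$ function of one variable, in a direction depending on the ball. Thus $\mu$ need not have small oscillation, and solutions of the frozen equations need not be Lipschitz. For asymptotically linear systems, the estimate holds in $L^p(\omega)$, $1<p<\infty$, whenever $\omega\in A_p$ and $\omega\mu^{-p}\in A_p$. For every operator $\operatorname{div}(\mu(x_n)\nabla)$ with $\mu\in A_2(\mathbb R)$, these two conditions are also necessary.

## 1. Introduction

Consider
$$
\operatorname{div}\mathcal A(x,u,\nabla u)=\operatorname{div}F\ \text{ in }\Omega,\qquad u=g\ \text{ on }\partial\Omega, \tag{1.1}
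$$
where $\mathcal A$ degenerates like $\mu\in A_2$.

### 1.1 Known results

Phan [P], extending [CMP], estimated $\nabla u$ in $L^p(\omega)$ for scalar equations and $p>2$. He assumed that:

- $\mathcal A$ is asymptotic to a symmetric linear field with small $\mu$-weighted mean oscillation;
- $\Omega$ is Reifenberg flat and satisfies an additional "type $(A,r_0)$" condition;
- $\omega\in A_\infty$, and $(\mu,\omega)$ satisfies Sawyer's condition with exponent $p/2$.

The strongest other results I know fall into three groups.

*Degeneracies of small oscillation.* Matrix weights whose logarithm is small in BMO are treated in [BDGP] and, on Lipschitz domains, in [BBDL], with the sharp relation between smallness and integrability. In [BCL] the domain is Reifenberg flat and a uniformly elliptic nonlinearity may be merely measurable in one variable. The logarithm of the weight must still be small in BMO.

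*Special large degeneracies.* Weights of one fixed variable are treated in [MP, DP1], under conditions that give Lipschitz estimates for the frozen equation. Powers of the distance to a flat or regular boundary are treated in [DP2, DPS]. The preprint [X], which I know only in part, concerns other specific degeneracies, for example at infinity or at the boundary of a half-space.

*The case $\mu=1$.* Coefficients may be measurable in a variable direction [BW, BK]. All $\omega\in A_p$ are allowed for linear problems [DK, AMP] and for asymptotically linear ones [BDS].

For general $A_2$ degeneracies, only a small gain of integrability is possible; see [SU]. The obstacle to treating a general weight $\mu(x_n)$ is that Lipschitz estimates fail: the solution $\int_0^{x_n}\mu^{-1}$ can have a gradient that is unbounded on every ball.

### 1.2 Setting

Fix $n\ge2$, $N\ge1$, $\Lambda\ge1$, an open set $\Omega\subset\mathbb R^n$, and a weight with $[\mu]_{A_2}\le\Lambda$. Weights are positive and finite a.e. We write $\langle h\rangle_B$ for the Lebesgue mean over a ball, and
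$$
\|h\|_{s,B,\nu}=\Big(\frac1{\nu(B)}\int_B|h|^s\nu\Big)^{1/s},\qquad M_\nu h(x)=\sup_{B\ni x}\|h\|_{1,B,\nu},\qquad M=M_1 .
$$

A Carathéodory field $a(x,\xi)\in\mathbb R^{N\times n}$, $\xi\in\mathbb R^{N\times n}$, is *$\nu$-elliptic* if $a(x,0)=0$ and
$$
|a(x,\xi)-a(x,\zeta)|\le\Lambda\nu(x)|\xi-\zeta|,\qquad (a(x,\xi)-a(x,\zeta))\cdot(\xi-\zeta)\ge\Lambda^{-1}\nu(x)|\xi-\zeta|^2 .
$$
A *laminate* in the unit direction $e$ is a pair $(b,m)$ such that $b$ is $m$-elliptic, both depend on $x$ only through $x\cdot e$, and $[m]_{A_2(\mathbb R)}\le\Lambda$.

**Definition.** Let $a$ be $\mu$-elliptic and $0<R_0\le\infty$. The pair $(a,\Omega)$ is *$(\delta,R_0)$-layered* if the following holds for each ball $B=B_r(y)$ with $r\le R_0$ and either $B\subset\Omega$ or $y\in\partial\Omega$. There are a laminate $(b,m)$ in some direction $e$, and a set $Z\subset B$ with $|Z|\le\delta|B|$, such that
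$$
|a(x,\xi)-b(x,\xi)|\le\delta\mu(x)|\xi|\qquad\text{for }x\in (B\cap\Omega)\setminus Z\text{ and all }\xi. \tag{1.2}
$$
If $y\in\partial\Omega$, we also require
$$
B\cap\{(x-y)\cdot e>\delta r\}\subset B\cap\Omega\subset\{(x-y)\cdot e>-\delta r\}. \tag{1.3}
$$

We consider two cases.

- **(L)** $N$ is arbitrary, and $a$ and all the fields $b$ are linear in $\xi$. No symmetry is assumed.
- **(S)** $N=1$, and the fields may be nonlinear.

The only assumption on $\mathcal A$, besides measurability, is that for some function $k\ge0$,
$$
|\mathcal A(x,z,\xi)-a(x,\xi)|\le\mu(x)\big(\delta|\xi|+k(x)\big). \tag{1.4}
$$
Put $\Phi=|F|/\mu+|\nabla g|+k$. We assume that $g\in W^{1,2}(\Omega,\mu)$, that $\Phi\in L^2(\Omega,\mu)$, and that $u\in g+W_0^{1,2}(\Omega,\mu)$ is a weak solution of (1.1). We extend $\nabla u$ and $\Phi$ by zero.

### 1.3 Results

In Theorems 1 and 2, $\delta$ depends only on $n,N,\Lambda,p$ and the Muckenhoupt data (exponents and constants) of $\omega$ and $\omega\mu^{-p}$. The constant $C$ depends also on $\max(1,R/R_0)$. Here $R$ is the radius of $B$ in local estimates and $\operatorname{diam}\Omega$ in global ones.

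**Theorem 1.** Consider case (L). Let $1<p<\infty$ and
$$
\omega\in A_p,\qquad \omega\mu^{-p}\in A_p. \tag{W}
$$
There is $\delta>0$ such that the following hold if $(a,\Omega)$ is $(\delta,R_0)$-layered and (1.4) holds.

1. For every ball $B$,
$$\|\nabla u\|_{p,B,\omega}\le C\big(\|\nabla u\|_{1,2B,\mu}+\|\Phi\|_{p,2B,\omega}\big).$$
2. If $\Omega$ is bounded, then $\|\nabla u\|_{L^p(\Omega,\omega)}\le C\|\Phi\|_{L^p(\Omega,\omega)}$.
3. If $\Omega$ is bounded and $f\in L^p(\Omega,\omega)$, then $\operatorname{div}a(x,\nabla v)=\operatorname{div}(\mu f)$ has a unique distributional solution $v\in W_0^{1,p}(\Omega,\omega)$. It satisfies $\|\nabla v\|_{L^p(\omega)}\le C\|f\|_{L^p(\omega)}$.

**Theorem 2.** Consider case (L) or (S). Let $1\le p<\infty$ and $\omega,\ \omega\mu^{-p}\in A_\infty$. There is $\delta>0$ such that, if $(a,\Omega)$ is $(\delta,R_0)$-layered and (1.4) holds, then for every ball $B$,
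$$
\|\nabla u\|_{p,B,\omega}\le C\Big(\|\nabla u\|_{1,2B,\mu}+\big\|M_\mu(\Phi^2\chi_{2B})^{1/2}\big\|_{p,2B,\omega}\Big).
$$

**Theorem 3.** Let $\mu=\mu(x_n)$ be any $A_2$ weight, $\omega$ any weight on $\mathbb R^n$, and $1<p<\infty$. Let $T$ be the orthogonal projection of $L^2(\mu)^n$ onto the closure of $\nabla C_c^\infty(\mathbb R^n)$. Thus $Tf=\nabla u$, where $\operatorname{div}(\mu\nabla u)=\operatorname{div}(\mu f)$. Then an estimate
$$\|Tf\|_{L^p(\omega)}\le C\|f\|_{L^p(\omega)}\qquad\text{for all } f\in L^2(\mu)\cap L^p(\omega)$$
holds **if and only if** (W) holds.

**Corollary 4.** Suppose all the weights $m$ in the Definition can be taken constant, as they can under the hypotheses of [P]. Then Theorem 2 holds for every $\omega\in A_\infty$. Parts 1 and 2 of Theorem 1 hold whenever $M_\mu$ is bounded on $L^p(\omega)$. The constants depend on the $A_\infty$ data of $\omega$ in the first statement and on the norm of $M_\mu$ in the second.

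Sawyer's condition with exponent $s$ is equivalent to boundedness of $M_\mu$ on $L^s(\omega)$. So the first statement contains the main theorem of [P], without the type $(A,r_0)$ condition. The second extends it to systems and to all $1<p<\infty$, and weakens the Sawyer exponent from $p/2$ to $p$.

**Corollary 5.** Let $|\alpha|<1$, $1<p<\infty$ and
$$\max(0,\alpha)<\frac{\beta+1}p<\min(1,1+\alpha).$$
Let $\Omega$ be bounded and $(\delta,R_0)$-Reifenberg flat in the sense of (1.3), with $\delta\le\delta(n,p,\alpha,\beta)$. Put $d=\operatorname{dist}(\cdot,\partial\Omega)$. For each $f\in L^p(\Omega,d^\beta)$, the equation $\operatorname{div}(d^\alpha\nabla u)=\operatorname{div}(d^\alpha f)$ has a unique solution in $W_0^{1,p}(\Omega,d^\beta)$, and
$$\int_\Omega|\nabla u|^pd^\beta\le C\int_\Omega|f|^pd^\beta.$$

**What is new.** The main points are the removal of smallness and Lipschitz assumptions on the degeneracy in one variable direction, and the exact condition (W). To my knowledge, both are new even for $\operatorname{div}(\mu(x_n)\nabla u)$. The class of weights really changes in this setting. For $\omega=\mu=|x_n|^\alpha$ with $0<\alpha<1$, Sawyer's condition holds with every exponent, but $T$ is bounded exactly when $1+\alpha<p<1+1/\alpha$.

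We treat only quadratic energy growth and $A_2$ degeneracies. We do not obtain the explicit rate $\delta\sim1/p$ that [BDGP, BBDL] prove in their setting.

## 2. Tools

We use the following standard facts, with their usual quantitative dependence. For (F1) and (F2) see [G, ST].

**(F1)** If $\nu\in A_t$, then $\nu$ is doubling and $\langle\nu\rangle_B\approx\exp\langle\log\nu\rangle_B$. For some $\theta\in(0,1]$,
$$C^{-1}(|E|/|B|)^t\le\nu(E)/\nu(B)\le C(|E|/|B|)^\theta\qquad(E\subset B).$$
For $t>1$, $M$ is bounded on $L^t(\nu)$. With respect to $\nu$, the operator $M_\nu$ is of weak type $(1,1)$ and of strong type $(s,s)$ for $s>1$.

**(F2)** If $\nu\in A_t$ with $t>1$, then $\nu^{1+\eta}\in A_{t_0}$ for some $\eta>0$ and $1<t_0<t$.

Since $\mu^\tau\in A_{1+|\tau|}$ for $|\tau|\le1$, Hölder's inequality then gives $\nu\mu^\tau\in A_{t_0}$ for small $|\tau|$. Hence *the weight hypotheses of Theorems 1 and 2 persist when $p$ is changed slightly.*

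**(F3)** [FKS] There is $s\in(1,2)$ such that $\|h-c\|_{2,B,\mu}\le Cr\|\nabla h\|_{s,B,\mu}$, where $r$ is the radius of $B$ and $c$ is the $\mu$-mean of $h$. One can take $c=0$ if $h$ vanishes on a fixed proportion of $B$.

**(F4)** ([FKS]; [HKM, Theorems 3.34 and 6.6].) Let $m\in A_2$, and let $A$ be a measurable $m$-elliptic matrix, not necessarily symmetric. Scalar solutions of $\operatorname{div}(A\nabla h)=0$ in $B_{9/2}$ satisfy $\|h\|_{C^\gamma(B_4)}\le C\|h\|_{2,B_{9/2},m}$ for some $\gamma\in(0,1)$.

**(F5)** (Lipschitz truncation [AF, DMS].) Let $z\in W^{1,1}(\mathbb R^n;\mathbb R^N)$ vanish outside a bounded open convex set $D$. For $t>0$ there is a Lipschitz map $z^t$ vanishing outside $D$ such that
$$\nabla z^t=\nabla z\ \text{ a.e. on }\{M\nabla z\le t\},\qquad |\nabla z^t|\le C(n,N)\min(t,M\nabla z).$$
Lipschitz maps vanishing outside $D$ are valid test functions for divergence-free fields in $L^1(D)$.

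### Approximate solutions

Call $u\in W^{1,2}(P,\mu)$ a *$\delta$-solution in the ball $P$ with defect* $\phi\in L^2(P,\mu)$, $\phi\geq0$, if:

- $u=0$ a.e. on $P\setminus\Omega$, and $\eta u\in W_0^{1,2}(P\cap\Omega,\mu)$ for all $\eta\in C_c^\infty(P)$;
- there is a divergence-free field $G$ in $P\cap\Omega$ with
$$|G-a(x,\nabla u)|\le\mu(\delta|\nabla u|+\phi). \tag{2.1}$$

If $u$ solves (1.1), then $u-g$, extended by zero, is a $\delta$-solution in every ball with defect $(\Lambda+1)\Phi$. Indeed, take $G=\mathcal A(x,u,\nabla u)-F$.

From now on $(a,\Omega)$ is $(\delta,R_0)$-layered, with $\delta$ small in terms of $n,N,\Lambda$. In particular, $\Omega$ and its complement each fill at least a quarter of every ball of radius at most $R_0$ centred on $\partial\Omega$.

**Lemma 6.** If $u$ is a $\delta$-solution in $2B$, and $B$ has radius $r\le R_0/2$, then
$$\|\nabla u\|_{2,B,\mu}\le C\big(\|\nabla u\|_{1,2B,\mu}+\|\phi\|_{2,2B,\mu}\big).$$

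*Proof.* Let $P$ be a ball with $2P\subset2B$. Take a cutoff $\eta\in C_c^\infty(\frac32P)$ equal to $1$ on $P$, and test $\operatorname{div}G=0$ with $\eta^2(u-c)$. Here $c$ is the $\mu$-mean over $2P$ if $\frac32P\subset\Omega$. Otherwise $c=0$, and $u$ vanishes on a fixed proportion of $2P$. Ellipticity, (2.1) and (F3) give
$$\|\nabla u\|_{2,P,\mu}\le C\big(\|\nabla u\|_{s,2P,\mu}+\|\phi\|_{2,2P,\mu}\big).$$
By interpolation, for every $\varepsilon>0$,
$$\|\nabla u\|_{2,P,\mu}\le\varepsilon\|\nabla u\|_{2,2P,\mu}+C_\varepsilon\big(\|\nabla u\|_{1,2P,\mu}+\|\phi\|_{2,2P,\mu}\big).\tag{2.2}$$

Let $S=\sup\{(r_P/r)^{2n}\|\nabla u\|_{2,P,\mu}:2P\subset2B\}$, where $r_P$ is the radius of $P$. It is finite by (F1). Cover such a $P$ by boundedly many balls $P'$ of radius $r_P/4$ centred in $P$. Then $4P'\subset2B$. Applying (2.2) to each $P'$ and using (F1), we get
$$S\le C\varepsilon S+C_\varepsilon\big(\|\nabla u\|_{1,2B,\mu}+\|\phi\|_{2,2B,\mu}\big).$$
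Take $\varepsilon$ small. ∎

## 3. A substitute for the Lipschitz estimate

With $\gamma=\gamma(n,\Lambda)$ supplied by (F4) in the proof below, define
$$
\Gamma^\nu_r(x)=\frac1{\nu(x)}\sum_{j\ge0}2^{-j\gamma}\langle\nu\rangle_{B_{2^{-j}r}(x)} .
$$
The idea of estimating tangential derivatives and the normal flux separately comes from the uniformly elliptic theory [CKV, BK].

**Lemma 7.** Let $(b,m)$ be a laminate in direction $e_n$, in case (L) or (S), allowing $[m]_{A_2}\le4\Lambda$. If $v\in W^{1,2}(B_5,m)$ solves $\operatorname{div}b(x,\nabla v)=0$, then
$$|\nabla v|\le C\|\nabla v\|_{2,B_5,m}\,(1+\Gamma_1^m)\qquad\text{a.e. in }B_2 .$$

*Proof.* Rescaling $v,b,m$, assume $\|\nabla v\|_{2,B_5,m}=1$ and $\langle m\rangle_{B_5}=1$. The $A_2$ condition gives, for $E\subset B_5$,
$$\int_E(1+m)|h|\le C\|h\|_{L^2(E,m)}.\tag{3.1}$$
Also $\langle m\rangle_{B_1(x)}\ge c$ for $x\in B_2$.

Let $\nabla'=(\partial_1,\dots,\partial_{n-1})$ and $U=b(x,\nabla v)e_n$. Monotonicity, applied to $\nabla v$ and $(\nabla'v,0)$, gives
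$$|\nabla v|\le C\big(|\nabla'v|+|U|/m\big).\tag{3.2}$$

Fix $i<n$ and put $v_h=(v(\cdot+he_i)-v)/h$. Both $b$ and $m$ are invariant under this translation. Testing the difference of the two equations with $\eta^2(v_h-c)$ gives Caccioppoli's inequality for $v_h$. Letting $h\to0$, we obtain
$$\int\eta^2|\nabla\partial_iv|^2m\le C\int|\nabla\eta|^2|\partial_iv-c|^2m\tag{3.3}$$
for $\eta\in C_c^\infty(B_5)$ and constant $c$. The Lipschitz bound on $b$ gives $|\partial_i[b(x,\nabla v)]|\le Cm|\nabla\partial_iv|$. The equation reads
$$\partial_nU=-\sum_{i<n}\partial_i[b(x,\nabla v)e_i].\tag{3.4}$$
Thus $U\in W^{1,1}_{\rm loc}(B_5)$ and $|\nabla U|\le Cm|\nabla\nabla'v|$.

*Case (L).* Tangential derivatives of $v$ are again solutions. Iterating (3.3) bounds $\nabla\partial^\beta v$ in $L^2(B_3,m)$ for tangential multi-indices with $|\beta|\le n$. Let $h$ be $U$ or $\partial_iv$, $i<n$. By (3.1) and (3.4), both $\partial^\beta h$ and $\partial_n\partial^\beta h$ are bounded in $L^1(B_3)$ for tangential $|\beta|\le n-1$. For a cutoff $\eta\in C_c^\infty(B_3)$ equal to $1$ on $B_2$,
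$$\|\eta h\|_\infty\le\|\partial_1\cdots\partial_n(\eta h)\|_{L^1}\le C.$$
Now (3.2) gives $|\nabla v|\le C(1+1/m)\le C(1+\Gamma_1^m)$.

*Case (S).* Let $\zeta=\nabla v_h$, and let $\kappa$ be the corresponding difference quotient of $b(x,\nabla v)$. Define
$$A^h=|\zeta|^{-2}\big((\kappa\cdot\zeta)I+\kappa\otimes\zeta-\zeta\otimes\kappa\big),$$
with $A^h=mI$ where $\zeta=0$. This matrix is $m$-elliptic with constant $3\Lambda$, and $A^h\zeta=\kappa$. Hence $\operatorname{div}(A^h\nabla v_h)=0$. By (F4), letting $h\to0$, we get $\|\nabla'v\|_{C^\gamma(B_4)}\le C$.

Let $P=B_\rho(x)$ with $x\in B_2$ and $\rho\le1$. Then (3.3) with $c=\partial_iv(x)$ gives $\|\nabla\nabla'v\|_{2,P,m}\le C\rho^{\gamma-1}$. By the unweighted Poincaré inequality,
$$\big\langle|U-\langle U\rangle_P|\big\rangle_P\le C\rho\,\big\langle m|\nabla\nabla'v|\big\rangle_P\le C\rho^\gamma\langle m\rangle_P.$$
Moreover $|\langle U\rangle_{B_1(x)}|\le C$ by (3.1). Telescoping over $\rho=2^{-j}$ gives $|U|\le Cm\Gamma_1^m$ at Lebesgue points. Apply (3.2). ∎

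**Lemma 8.** If $q\ge1$ and $\omega,\ \omega\mu^{-q}\in A_\infty$, then $\|M_\mu\Gamma_r^\mu\|_{q,B,\omega}\le C$ for every ball $B$ of radius $r$.

*Proof.* Put $h_\rho(x)=\langle\mu\rangle_{B_\rho(x)}/\mu(x)$. It suffices to prove $\|M_\mu h_\rho\|_{q,B',\omega}\le C$ for all balls $B'$ of radius $\rho$. A covering with bounded overlap then gives the same bound on all larger balls, and we can sum over $\rho=2^{-j}r$.

Let $x\in B'$, and let $P$ be a ball containing $x$. Then
$$\|h_\rho\|_{1,P,\mu}=\frac1{\mu(P)}\int_P\langle\mu\rangle_{B_\rho(z)}\,dz.$$
If $r_P\ge\rho$, Fubini's theorem bounds this by $\mu(2P)/\mu(P)\le C$. Otherwise $P\subset3B'$, and by Jensen's inequality it is at most
$$C\langle\mu\rangle_{3B'}/\langle\mu\rangle_P\le C\langle\mu\rangle_{3B'}\langle\mu^{-\tau}\rangle_P^{1/\tau}\qquad\text{for any }\tau>0.$$
So $M_\mu h_\rho\le C+C\langle\mu\rangle_{3B'}M(\mu^{-\tau}\chi_{3B'})^{1/\tau}$ on $B'$. Choose $\tau<q$ with $\omega\in A_{q/\tau}$. Then
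$$\int_{B'}(M_\mu h_\rho)^q\omega\le C\omega(B')+C\langle\mu\rangle_{3B'}^q\int_{3B'}\omega\mu^{-q}.$$
Comparing arithmetic and geometric means by (F1) gives $\langle\mu\rangle_{3B'}^q\langle\omega\mu^{-q}\rangle_{3B'}\le C\langle\omega\rangle_{3B'}$. Doubling finishes the proof. ∎

## 4. Approximation by laminates

The energy spaces of $\mu$ and $m$ are in general different, so $u$ cannot serve as boundary datum for the frozen problem. We use two Lipschitz truncations. The second follows the harmonic approximation method of [DSV].

**Proposition 9.** Let $B=B_r(y)$ be a ball as in the Definition. Let $u$ be a $\delta$-solution in $B$ with $\|\nabla u\|_{2,B,\mu}\le\lambda$ and $\|\phi\|_{2,B,\mu}\le\delta\lambda$. Then
$$
\big|\{x\in B_{r/8}(y):|\nabla u|>C_*\lambda(1+\Gamma^\mu_{r/8})\}\big|\le C|\log\delta|^{-1/4}|B|,
$$
where $C_*$ and $C$ depend only on $n,N,\Lambda$.

*Proof.* By scaling and a rigid motion, assume $y=0$, $r=8$, $e=e_n$, $\lambda=1$ and $\langle\mu\rangle_B=1$. In the boundary case, add the strip $B\cap\{|x_n|\le16\delta\}$ to $Z$. In either case $|Z|\le C\delta$.

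By (1.2) and ellipticity, $m\approx\mu$ on $(B\cap\Omega)\setminus Z$. This set fills a fixed proportion of $B$, so (F1) gives
$$\langle m\rangle_B\approx1,\qquad \mu(Z)+m(Z)\le C\delta^\theta=CL^{-2},\qquad L:=\delta^{-\theta/2}.$$
In the interior case put $D=B^*=B_5$. In the boundary case put $B^*=B_5(8\delta e_n)$ and $D=B^*\cap\{x_n>8\delta\}$. Then $D$ is convex and $D\subset B_6\cap\Omega$.

*Step 1: truncating $u$.* Let $u_0=\eta(u-c)$, where $\eta\in C_c^\infty(B_7)$ equals $1$ on $B_6$. Here $c$ is the $\mu$-mean of $u$ over $B$ in the interior case, and $c=0$ in the boundary case. By (F3) and (F1), $\int(M\nabla u_0)^2\mu\le C$. So $E=\{M\nabla u_0>L\}$ satisfies
$$\mu(E)\le CL^{-2},\qquad |E\cap B|\le C/L.$$

Apply (F5) to $u_0$, with the convex set $B$ in the interior case and $B\cap\{x_n>-8\delta\}$ in the boundary case. In the interior case set $\hat u=u_0^L$. In the boundary case set $\hat u=\zeta(x_n)u_0^L$, where $\zeta=0$ below $8\delta$, $\zeta=1$ above $16\delta$, and $\zeta$ is linear in between. Since $|u_0^L|\le CL\delta$ on the strip, in both cases
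$$|\nabla\hat u|\le CL,\qquad |\nabla\hat u|\le CM\nabla u_0\ \text{ on }D\setminus Z,\qquad\nabla\hat u=\nabla u\ \text{ on }D\setminus(Z\cup E).$$
Consequently
$$\int_D|\nabla\hat u|^2m\le C\int(M\nabla u_0)^2\mu+CL^2m(Z)\le C.$$

Put $Y=b(x,\nabla\hat u)-G$ on $D$. Then
$$
|Y|\le\begin{cases}\mu(2\delta|\nabla u|+\phi)&\text{off }Z\cup E,\\ C\mu(L+|\nabla u|+\phi)&\text{on }E\setminus Z,\\ CLm+C\mu(|\nabla u|+\phi)&\text{on }Z.\end{cases}
$$
By Cauchy–Schwarz, $\|Y\|_{L^1(D)}\le C/L$.

*Step 2: comparison.* By the Browder–Minty theorem, there is a solution $v\in\hat u+W_0^{1,2}(D,m)$ of $\operatorname{div}b(x,\nabla v)=0$. It satisfies $\int_D|\nabla v|^2m\le C$. Extend $z=\hat u-v$ by zero and put $E_t=\{M\nabla z>t\}$. Then
$$\int_0^\infty t^2m(E_t)\,\frac{dt}t=\frac12\int(M\nabla z)^2m\le C.$$
Hence some $t\in[L^{1/4},L^{1/2}]$ has $t^2m(E_t)\le C/\log L$.

Both $G$ and $b(x,\nabla v)$ are integrable and divergence-free in $D$. Therefore
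$$\int_D\big(b(x,\nabla\hat u)-b(x,\nabla v)\big)\cdot\nabla z^t=\int_DY\cdot\nabla z^t.$$
Splitting the left side along $E_t$ gives
$$\int_{D\setminus E_t}|\nabla z|^2m\le \frac{Ct}L+Ct\int_{E_t}|\nabla z|m\le CL^{-1/2}+C\big(t^2m(E_t)\big)^{1/2}\le\frac C{(\log L)^{1/2}}.$$
Since $\int_Bm^{-1}\le C$, we also have $\|\nabla z\|_{L^1}\le C$, so $|E_t|\le C/t$. By Cauchy–Schwarz,
$$|\{x\in D:|\nabla z|>1\}|\le|E_t|+\int_{D\setminus E_t}|\nabla z|\le C(\log L)^{-1/4}.\tag{4.1}$$

*Step 3: bounding $\nabla v$.* In the boundary case, $v$ has zero trace on the flat part of $\partial D$. Let $x^*$ be the reflection of $x$ in $\{x_n=8\delta\}$, and let $J=\operatorname{diag}(1,\dots,1,-1)$. Below this plane set
$$\tilde v(x)=-v(x^*),\qquad\tilde m(x)=m(x^*),\qquad\tilde b(x,\xi)=-b(x^*,-\xi J)J,$$
and keep $v,m,b$ above it. Then $(\tilde b,\tilde m)$ is a laminate with $[\tilde m]_{A_2}\le4\Lambda$. For $\varphi\in C_c^\infty(B^*)$,
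$$\int_{B^*}\tilde b(x,\nabla\tilde v)\cdot\nabla\varphi=\int_Db(x,\nabla v)\cdot\nabla\big(\varphi(x)-\varphi(x^*)\big)=0.$$
In the interior case put $\tilde m=m$. In both cases Lemma 7 gives $|\nabla v|\le C(1+\Gamma_1^{\tilde m})$ on $D\cap B_1$.

For $x\in D\cap B_1$ and $\rho\le1$,
$$\langle\tilde m\rangle_{B_\rho(x)}\le2\langle m\chi_D\rangle_{B_\rho(x)}\le C\langle\mu\rangle_{B_\rho(x)}+2M(m\chi_Z)(x).$$
The set $Z'=\{M(m\chi_Z)>1\}$ has measure at most $CL^{-2}$. Since $\langle\mu\rangle_{B_1(x)}\ge c$, we obtain $\Gamma_1^{\tilde m}\le C\Gamma_1^\mu$ on $(D\cap B_1)\setminus(Z\cup Z')$.

Finally, $\nabla u=0$ a.e. on $B_1\setminus(D\cup Z)$. Thus $|\nabla u|\le C_*(1+\Gamma_1^\mu)$ a.e. on $B_1$ outside $Z\cup Z'\cup E$ and the set in (4.1). ∎

## 5. Proof of Theorem 2

The next lemma is a two-measure version of the real-variable argument of Caffarelli–Peral [CP] and Shen [Sh].

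**Lemma 10.** Let $\omega\in A_\infty$, $1\le p<q$ and $C_1\ge1$. There is $\varepsilon\in(0,1)$, depending only on these data and $n,\Lambda$, with the following property.

Let $B_0$ be a ball of radius $R$, and let $H,\psi\ge0$ be measurable, with $H\in L^1(2B_0,\mu)$. Suppose that whenever $\lambda>0$ and a ball $B$ satisfy
$$160B\subset2B_0,\quad160r_B\le R_0,\quad\|H\|_{1,160B,\mu}\le\lambda,\quad B\cap\{\psi\le\lambda\}\ne\emptyset,\tag{5.1}$$
there is $V\ge0$ with
$$\|(H-V)_+\|_{1,B,\mu}\le\varepsilon\lambda,\qquad\|M_\mu(V\chi_B)\|_{q,B,\omega}\le C_1\lambda.\tag{5.2}$$
Then, with $C$ depending also on $\max(1,R/R_0)$,
$$\|M_\mu(H\chi_{2B_0})\|_{p,B_0,\omega}\le C\big(\|H\|_{1,2B_0,\mu}+\|\psi\|_{p,2B_0,\omega}\big).$$

*Proof.* Set $H=0$ outside $2B_0$. Cover $B_0$ by disjoint half-open cubes of diameter $\min(R,R_0)/500$ that meet $B_0$. Fix one of them, $Q_0$, and let $E(\lambda)=Q_0\cap\{M_\mu H>\lambda\}$.

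By the weak type inequality, $E(\lambda)\ne Q_0$ for $\lambda>\lambda_0:=C\|H\|_{1,2B_0,\mu}$. For such $\lambda$, write the relatively open set $E(\lambda)$ as the disjoint union of maximal dyadic subcubes $Q$ of $Q_0$. The parent of $Q$ contains a point $z$ with $M_\mu H(z)\le\lambda$. Let $B$ be the ball concentric with $Q$ of radius $3\operatorname{diam}Q$. It contains $z$, so (5.1) holds if $Q$ meets $\{\psi\le\lambda\}$.

If a ball $P$ meets $Q$ and is not contained in $B$, then $z\in3P$. Hence $\|H\|_{1,P,\mu}\le C_0\lambda$, with $C_0=C_0(n,\Lambda)\ge2$. For $K\ge C_0$, and $Q$ meeting $\{\psi\le\lambda\}$, it follows that
$$Q\cap E(K\lambda)\subset\{M_\mu((H-V)_+\chi_B)>\lambda\}\cup\{M_\mu(V\chi_B)>K\lambda/2\}.$$
By (5.2), the weak type inequality and (F1), for some $\theta'>0$,
$$\omega(Q\cap E(K\lambda))\le C\big(\varepsilon^{\theta'}+C_1^qK^{-q}\big)\omega(Q).$$
Choose $K$, and then $\varepsilon$, so that the factor is at most $\frac12K^{-p}$. Summing over $Q$ gives
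$$\omega(E(K\lambda))\le\tfrac12K^{-p}\omega(E(\lambda))+\omega(Q_0\cap\{\psi>\lambda\})\qquad(\lambda>\lambda_0).$$
The finite quantity $I(\ell)=\int_0^\ell p\lambda^{p-1}\omega(E(\lambda))\,d\lambda$ therefore satisfies
$$I(\ell)\le(K\lambda_0)^p\omega(Q_0)+\tfrac12I(\ell)+K^p\int_{Q_0}\psi^p\omega.$$
Absorb, let $\ell\to\infty$, and sum over $Q_0$. ∎

**Proposition 11.** Under the weight hypotheses of Theorem 2, and for small $\delta$, every $\delta$-solution in $2B_0$ satisfies
$$\|M_\mu(|\nabla u|\chi_{2B_0})\|_{p,B_0,\omega}\le C\Big(\|\nabla u\|_{1,2B_0,\mu}+\|M_\mu(\phi^2\chi_{2B_0})^{1/2}\|_{p,2B_0,\omega}\Big).$$

*Proof.* Choose $q>p$ with $\omega\mu^{-q}\in A_\infty$. We apply Lemma 10 with
$$H=|\nabla u|,\qquad\psi=\delta^{-1}M_\mu(\phi^2\chi_{2B_0})^{1/2}.$$
Let $B$, of radius $\rho$, satisfy (5.1). Then $\|\phi\|_{2,160B,\mu}\le\delta\lambda$, and Lemma 6 gives $\|H\|_{2,80B,\mu}\le C\lambda$.

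If $8B\cap\Omega=\emptyset$, take $V=0$. If $8B\subset\Omega$, put $P=B$. Otherwise choose $y\in8B\cap\partial\Omega$ and put $P=B_{9\rho}(y)$. In the last two cases $B\subset P$ and $8P\subset80B$. By doubling, Proposition 9 applies on $8P$ with $C_2\lambda$ in place of $\lambda$, where $C_2=C_2(n,N,\Lambda)$. Set
$$V=C_*C_2\lambda(1+\Gamma^\mu_{r_P}).$$
Lemma 8 gives the second inequality in (5.2), with $C_1$ independent of $\delta$. This fixes $\varepsilon$. By Proposition 9 and (F1),
$$\|(H-V)_+\|_{1,B,\mu}\le\|H\|_{2,B,\mu}\Big(\frac{\mu(B\cap\{H>V\})}{\mu(B)}\Big)^{1/2}\le C\lambda|\log\delta|^{-\theta/8}.$$
Fix $\delta$ so that this is at most $\varepsilon\lambda$. The hypotheses with any smaller $\delta$ imply those with this one. ∎

Theorem 2 follows by applying Proposition 11 to $u-g$. The terms involving $g$ are controlled because $|\nabla g|\chi_\Omega\le\Phi$, and both $\Phi$ and $\|\Phi\|_{1,2B,\mu}$ are bounded by $M_\mu(\Phi^2\chi_{2B})^{1/2}$ a.e. on $2B$. ∎

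## 6. Proof of Theorem 1

Write $a(x,\xi)=A(x)\xi$. The transpose $A^*$ is layered with the same constants. For $t>1$ put $\sigma_t=\omega^{1-t'}\mu^{t'}$, so that $\mu=\omega^{1/t}\sigma_t^{1/t'}$.

If $(t,\omega)$ satisfies (W), then so does $(t',\sigma_t)$, because
$$\sigma_t=(\omega\mu^{-t})^{1-t'},\qquad\sigma_t\mu^{-t'}=\omega^{1-t'}.$$
Comparison with geometric means also gives
$$\omega(B)^{1/t}\sigma_t(B)^{1/t'}\le C\mu(B).\tag{6.1}$$
By (F2), we can thus choose $1<p_0<p<q$, and then $\delta$, so that:

**(P)** Proposition 11 holds for the pairs $(q,\omega)$ and $(p_0',\sigma_{p_0})$, and (6.1) holds for $t=p_0$.

Steps 1–3 use only (P) and $\omega\in A_\infty$.

*Step 1: a dual estimate.* Let $P$ be a ball, and let $D=2P\cap\Omega$. If $\Omega=\mathbb R^n$, we also allow $D=\mathbb R^n$. Let $\mathcal G$ be the closure of $\nabla C_c^\infty(D)$ in $L^2(\mu)$. Suppose $f\in L^2(\mu)$ vanishes outside $P$. Let $\nabla v\in\mathcal G$ be the Lax–Milgram solution of $\operatorname{div}(A\nabla v)=\operatorname{div}(\mu f)$ in $D$. We claim
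$$\|\nabla v\|_{1,2P,\mu}\le C\|f\|_{p_0,P,\omega}.\tag{6.2}$$

Let $h=\chi_{2P}\nabla v/|\nabla v|$, with $h=0$ where $\nabla v=0$. Solve $\operatorname{div}(A^*\nabla z)=\operatorname{div}(\mu h)$ with $\nabla z\in\mathcal G$. The energy estimate gives $\|\nabla z\|_{2,2P,\mu}\le\Lambda$. Also $z$ is a $\delta$-solution for $A^*$ in $2P$ with defect $1$. By (P), $\|\nabla z\|_{p_0',P,\sigma_{p_0}}\le C$. Therefore
$$\int_{2P}|\nabla v|\mu=\int_DA\nabla v\cdot\nabla z=\int_P\mu f\cdot\nabla z\le C\|f\|_{p_0,P,\omega}\,\omega(P)^{1/p_0}\sigma_{p_0}(P)^{1/p_0'}.$$
Now (6.1) proves (6.2).

*Step 2: the linear estimate.* Let $f\in L^2(2B_0,\mu)$. Let $u$ be a $\delta$-solution in $2B_0$ that satisfies $\operatorname{div}(A\nabla u)=\operatorname{div}(\mu f)$ in $2B_0\cap\Omega$. We claim
$$\|\nabla u\|_{p,B_0,\omega}\le C\big(\|\nabla u\|_{1,2B_0,\mu}+\|f\|_{p,2B_0,\omega}\big).\tag{6.3}$$

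Apply Lemma 10 with $H=|\nabla u|$ and $\psi=C_3\varepsilon^{-1}M_\omega(|f|^{p_0}\chi_{2B_0})^{1/p_0}$. Given $B$ as in (5.1), let $v\in W_0^{1,2}(4B\cap\Omega,\mu)$ be the solution with datum $f\chi_{2B}$. For a suitable fixed $C_3$, (6.2) with $P=2B$ gives
$$\|\nabla v\|_{1,B,\mu}+\|\nabla v\|_{1,2B,\mu}\le\varepsilon\lambda.$$
So $V=|\nabla(u-v)|$ satisfies the first inequality in (5.2). The function $u-v$ is a $\delta$-solution in $2B$ with defect $0$. By (P),
$$\|M_\mu(V\chi_B)\|_{q,B,\omega}\le C\|V\|_{1,2B,\mu}\le C_1\lambda,$$
with $C_1$ independent of $\varepsilon$. Lemma 10 and the boundedness of $M_\omega$ on $L^{p/p_0}(\omega)$ prove (6.3).

If $\Omega$ is bounded and $u\in W_0^{1,2}(\Omega,\mu)$, take $B_0=P\supset\Omega$ in (6.2) and (6.3). This gives
$$\|\nabla u\|_{L^p(\Omega,\omega)}\le C\|f\|_{L^p(\Omega,\omega)}.\tag{6.4}$$

*Step 3: linearization.* Let $u$ solve (1.1), and put $w=u-g$. By (2.1) we can split
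$$G-A\nabla w=Y-\mu f,\qquad|Y|\le\delta\mu|\nabla w|,\qquad|f|\le(\Lambda+1)\Phi.$$
Define $\hat A\xi=A\xi+Y\,(\nabla w\cdot\xi)/|\nabla w|^2$, with $\hat A=A$ where $\nabla w=0$. Then $|\hat A-A|\le\delta\mu$. So $\hat A$ is $\mu$-elliptic with constant $2\Lambda$ and is $(2\delta,R_0)$-layered. Moreover
$$\operatorname{div}(\hat A\nabla w)=\operatorname{div}(\mu f).$$
After decreasing $\delta$, apply (6.3) and (6.4) to this equation. By (6.1) and Hölder's inequality, $\|\Phi\|_{1,2B,\mu}\le C\|\Phi\|_{p,2B,\omega}$, which controls the remaining term involving $g$. This proves parts 1 and 2.

*Step 4: solvability.* We first record a density fact. Let $\Omega$ be bounded, $t>1$, $\nu\in A_t$, $z\in W_0^{1,2}(\Omega,\mu)$ and $\nabla z\in L^t(\nu)$. Then $z\in W_0^{1,t}(\Omega,\nu)$.

Indeed, with $d=\operatorname{dist}(\cdot,\partial\Omega)$, the function $z$ vanishes on a fixed proportion of $B_{2d(x)}(x)$. The pointwise Poincaré inequality gives $|z|\le Cd\,M\nabla z$ a.e. in $\Omega$. Thus $z/d\in L^t(\nu)$. Cutting off near $\partial\Omega$ and mollifying proves the fact.

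For bounded $f$, the energy solution therefore belongs to $W_0^{1,p}(\Omega,\omega)$ and satisfies (6.4). Existence for general $f$ follows by density. The fluxes converge in $L^p(\Omega,\omega\mu^{-p})\subset L^1(\Omega)$.

For uniqueness, let $v\in W_0^{1,p}(\Omega,\omega)$ solve the homogeneous equation. For bounded $h$, let $z$ be the energy solution of $\operatorname{div}(A^*\nabla z)=\operatorname{div}(\mu h)$. Taking $\delta$ small enough also for $(p',\sigma_p)$, we have $z\in W_0^{1,p'}(\Omega,\sigma_p)$. Since $\mu=\omega^{1/p}\sigma_p^{1/p'}$, each of $v,z$ can be used as a test function in the other's equation. Hence
$$\int\mu h\cdot\nabla v=\int A\nabla v\cdot\nabla z=0,$$
and $v=0$. ∎

## 7. Proof of Theorem 3

**Sufficiency.** The field $\mu(x_n)\xi$ is its own laminate, with $R_0=\infty$. For compactly supported $f$, use (6.3), and (6.2) with $D=\mathbb R^n$, on balls $B_0=P$ increasing to $\mathbb R^n$. The constants do not depend on the ball. The general case follows by truncating $f$ and using Fatou's lemma.

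**Necessity.** For $\nu\in A_2(\mathbb R)$, let $\mathsf D_\nu=d/dx_n$ on $L^2(\mathbb R,\nu)$, with domain $W^{1,2}(\mathbb R,\nu)$. Put $\mathcal L_\nu=\mathsf D_\nu^*\mathsf D_\nu$. Let $\xi$ be the Fourier variable dual to $x'\in\mathbb R^{n-1}$. Define $S_\nu$ on $L^2(\mathbb R^n,\nu)$ by the multiplier
$$|\xi|^2(|\xi|^2+\mathcal L_\nu)^{-1}=\int_0^\infty|\xi|^2e^{-t|\xi|^2}e^{-t\mathcal L_\nu}\,dt.\tag{7.1}$$

*Step 1: $T$ contains both $S_\mu$ and $S_{1/\mu}$.* After Fourier transformation, $T$ acts for each $\xi\ne0$ as the projection onto $\{(i\xi v,\mathsf D_\mu v)\}$. Indeed, any $L^2$ field with values in these closed subspaces, cut off to $|\xi|\ge1/j$, is the gradient of a function in $W^{1,2}(\mathbb R^n,\mu)$, and $C_c^\infty$ is dense in that space.

With $\nabla_\xi=(i\xi,\mathsf D_\mu)$, this projection is the bounded extension of $\nabla_\xi(|\xi|^2+\mathcal L_\mu)^{-1}\nabla_\xi^*$. Its last diagonal entry is $I-|\xi|^2(|\xi|^2+\mathsf D_\mu\mathsf D_\mu^*)^{-1}$. Integration by parts gives $\mathsf D_\mu^*=-\mu^{-1}\mathsf D_{1/\mu}\,\mu$, including domains. Hence $\mathsf D_\mu\mathsf D_\mu^*=\mu^{-1}\mathcal L_{1/\mu}\,\mu$, and
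$$\sum_{j<n}T_{jj}=S_\mu,\qquad I-T_{nn}=\mu^{-1}S_{1/\mu}\,\mu .$$
So the assumed estimate bounds $S_\nu$ in the norm of $L^p(w)$, on $L^2(\nu)\cap L^p(w)$, for both pairs
$$(\nu,w)=(\mu,\omega),\qquad(\nu,w)=(\mu^{-1},\omega\mu^{-p}).\tag{7.2}$$

*Step 2: a lower bound for the kernel.* The measure $\nu$ on $\mathbb R$ is doubling and satisfies the $L^2$ Poincaré inequality. By [St], the kernel $\mathsf p_t(s,s')$ of $e^{-t\mathcal L_\nu}$ with respect to $\nu$ therefore satisfies
$$\frac{c\,e^{-C|s-s'|^2/t}}{\nu(I_{\sqrt t}(s))}\le\mathsf p_t(s,s')\le\frac{C\,e^{-c|s-s'|^2/t}}{\nu(I_{\sqrt t}(s))},\qquad I_\rho(s)=(s-\rho,s+\rho).$$
Put $z=x'-y'$ and $\rho=|x_n-y_n|$. By (7.1), between bounded sets separated in the last variable, $S_\nu$ has the following kernel with respect to $\nu$:
$$K(x,y)=\int_0^\infty\Big(\frac{n-1}{2t}-\frac{|z|^2}{4t^2}\Big)\frac{e^{-|z|^2/4t}}{(4\pi t)^{(n-1)/2}}\,\mathsf p_t(x_n,y_n)\,dt .$$
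The Gaussian upper bound gives absolute convergence.

Suppose $|z|\le\tau\rho$ with $\tau\le1$. Integrating over $[\rho^2,2\rho^2]$ shows that the positive term contributes at least $c\rho^{1-n}/\nu(I_\rho(x_n))$. By the upper bound and doubling, the negative term has size at most $C\tau^2\rho^{1-n}/\nu(I_\rho(x_n))$. Fix $\tau$ small. For a ball $B$ of radius $r$, put $\tilde B=B+(2+2/\tau)re_n$. Then
$$K\ge c/\nu(B)\qquad\text{on }(B\times\tilde B)\cup(\tilde B\times B).$$

*Step 3: testing.* For bounded $f\ge0$ vanishing outside $B$, we obtain
$$\|f\|_{1,B,\nu}\,w(\tilde B)^{1/p}\le C\|f\|_{L^p(w)}.$$
The same holds with $B$ and $\tilde B$ interchanged. Taking $f=\chi_{B\cap\{w\le j\}}$ shows that $w$ is locally integrable. Taking $f=\chi_{\tilde B}$ in the interchanged inequality gives $w(B)\le Cw(\tilde B)$.

Now take $f=\chi_B\min\{j,(\nu/w)^{p'-1}\}$, for which $f^pw\le f\nu$. Letting $j\to\infty$ gives
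$$w(B)^{1/p}\Big(\int_B\nu^{p'}w^{1-p'}\Big)^{1/p'}\le C\nu(B).$$
Multiply these inequalities for the two pairs in (7.2). With $\omega_1=\omega\mu^{-p}$, the result is
$$\Big[\langle\omega\rangle_B^{1/p}\langle\omega^{1-p'}\rangle_B^{1/p'}\Big]\Big[\langle\omega_1\rangle_B^{1/p}\langle\omega_1^{1-p'}\rangle_B^{1/p'}\Big]\le C\langle\mu\rangle_B\langle\mu^{-1}\rangle_B\le C.$$
Each bracket is at least $1$ by Hölder's inequality. So each is bounded, which is (W). ∎

## 8. Proofs of the corollaries

**Proof of Corollary 4.** If $m$ is constant, so is $\Gamma^{\tilde m}_1$. Proposition 9 then holds with $1$ in place of $1+\Gamma^\mu_{r/8}$, and Lemma 8 is not needed. Thus Proposition 11 and Theorem 2 hold for all $\omega\in A_\infty$.

Suppose $M_\mu$ is bounded on $L^p(\omega)$. By Muckenhoupt theory for the doubling measure $\mu$ [ST, Chapter I], $\omega/\mu\in A_{p_0}(d\mu)$ for some $1<p_0<p$. This is (6.1) for $t=p_0$. It also makes $\omega$ and $\sigma_{p_0}$ into $A_\infty$ measures relative to $\mu$, hence relative to Lebesgue measure. So (P) holds, and Steps 1–3 of Section 6 apply.

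It remains to check the hypotheses of [P]. There $\Omega$ is Reifenberg flat and, for a $\mu$-elliptic matrix $\tilde A$,
$$\int_{B\cap\Omega}|\tilde A-\langle\tilde A\rangle_{B\cap\Omega}|^2\mu^{-1}\le\delta\mu(B)$$
for small balls centred in $\Omega$. By continuity, this also holds for centres on $\partial\Omega$. Take $b=\langle\tilde A\rangle_{B\cap\Omega}\,\xi$ and $m=\langle\mu\rangle_{B\cap\Omega}$. By Chebyshev's inequality and (F1), the set where $|\tilde A-\langle\tilde A\rangle_{B\cap\Omega}|>\delta^{1/4}\mu$ has measure at most $C\delta^{1/4}|B|$. So the pair is layered with parameter $C\delta^{1/4}$.

The asymptotic condition in [P] is $|\mathcal A-\tilde A\xi|\le\omega_0(z,|\xi|)(1+|\xi|)\mu$, where $\omega_0$ is bounded and tends to $0$ uniformly as $|\xi|\to\infty$. It gives (1.4) for every $\delta>0$ with a constant $k$. ∎

**Proof of Corollary 5.** Put $d_0=\min(d,R_0)$ on $\mathbb R^n$. Since $\Omega$ is bounded, $d_0\approx d$ in $\Omega$.

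*The weights.* Fix $0<\kappa<1$. If $\delta\le\delta_0$, then for $y\in\partial\Omega$ and $r\le R_0$, the set $\partial\Omega\cap B_r(y)$ is covered by $C_n\delta_0^{1-n}$ balls of radius $\delta_0r$ centred on $\partial\Omega$. Choose $\delta_0$ with $C_n\delta_0\le\delta_0^\kappa$. Iterating the covering gives
$$|B_r(y)\cap\{d<tr\}|\le C(n,\kappa)\,t^\kappa r^n\qquad(0<t<1).$$
It follows that $\langle d_0^s\rangle_B\approx(\sup_Bd_0)^s$ for $s>-\kappa$ and every ball $B$. This is immediate for balls far from $\partial\Omega$, follows by integrating the last bound for small balls near $\partial\Omega$, and follows by covering for large balls.

Thus $d_0^s\in A_t$ for $-\kappa<s<(t-1)\kappa$, with constants independent of $\Omega$. For $\kappa$ close to $1$, $\mu=d_0^\alpha$ is in $A_2$ and $\omega=d_0^\beta$ satisfies (W).

*Layering.* Let $\tau>0$ be small, and let $B_r(y)$ be as in the Definition, with $r\le\tau R_0/4$. If $r\le\tau d(y)$, take the constant weight $m=\mu(y)$. Otherwise let $z$ be a boundary point nearest to $y$. Flatness at $z$ at scale $4r/\tau$ gives a direction $e$ with
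$$\big|d(x)-|(x-z)\cdot e|\big|\le4\delta r/\tau\qquad\text{on }B_r(y).$$
Take $m=|(x-z)\cdot e|^\alpha$ and $Z=B_r(y)\cap\{|(x-z)\cdot e|\le\tau r\}$. In both cases put $b=m\xi$. This shows that $(\mu\xi,\Omega)$ is $\big(C(\tau+\delta/\tau^2),\tau R_0/4\big)$-layered. Choosing $\tau$ and then $\delta$ small, Theorem 1 applies to the coefficient $d_0^\alpha$.

*Passing from $d_0^\alpha$ to $d^\alpha$.* Let $h=(d/d_0)^\alpha$ in $\Omega$, and $h=1$ outside. Then $h$ is Lipschitz and bounded above and below by positive constants. Choose $R_1\le\tau R_0/4$ so small that $|h/h(y)-1|\le\tau$ on every ball $B_{4R_1}(y)$.

On such a ball, the equation with coefficient $d^\alpha$, divided by $h(y)$, agrees with one whose coefficient is everywhere within $\tau\mu$ of $\mu$. For small $\tau$, Proposition 11 and (6.3) therefore hold for the coefficient $d^\alpha$ on balls of radius at most $R_1$.

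Covering $\Omega$ by such balls gives, for bounded data and energy solutions, the $L^{p_0'}(\sigma_{p_0})$ gradient bound used in Step 1 of Section 6. The duality argument there gives $\|\nabla u\|_{L^1(\mu)}\le C\|f\|_{L^p(\omega)}$. Summing (6.3) over the same covering then gives (6.4). The same argument applies to the dual pair $(p',\sigma_p)$, so Step 4 gives existence and uniqueness. Only $C$, and not $\delta$, depends on $R_1$. ∎
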